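# Process-level large deviations and large deviations of the energy for the 2D Boussinesq equations with four forced modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Huang and Zhang recently proved a level-2 large deviation principle (LDP), in the weak topology over $L^2$, for the 2D Boussinesq equations with white noise on four temperature modes. We prove the level-3 LDP in the $C^\infty$ topology and identify its rate function with the Donsker–Varadhan entropy. We also prove a full LDP for stationary time averages of the energy, the enstrophy, the dissipation rates and every other polynomial observable that is bounded below. Finally, we prove a spectral gap for Feynman–Kac semigroups with large, unbounded potentials. The main tool is a Harnack inequality whose error decays faster than any exponential. The results also hold for the 2D Navier–Stokes equations with Hairer–Mattingly noise.

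## 1. Introduction

### 1.1. Setting

On $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$ consider

$$
\begin{aligned}
d\omega+u\cdot\nabla\omega\,dt&=(\nu_1\Delta\omega+g\,\partial_1\theta)\,dt,\qquad u=\nabla^\perp\Delta^{-1}\omega,\\
d\theta+u\cdot\nabla\theta\,dt&=\nu_2\Delta\theta\,dt+\alpha_1\cos x_1\,dW^1+\alpha_2\sin x_1\,dW^2+\alpha_3\cos x_2\,dW^3+\alpha_4\sin x_2\,dW^4,
\end{aligned}\tag{1.1}
$$

where $\nu_1,\nu_2>0$ and $g,\alpha_i\neq0$. For $U=(\omega,\theta)$ we write this as
$$dU+(AU+B(U,U))\,dt=GU\,dt+\sigma\,dW .$$
Let $H^s$ be the Sobolev space of mean-zero pairs with norm
$$\|U\|_s^2=\nu_1\nu_2g^{-2}\|(-\Delta)^{s/2}\omega\|_{L^2}^2+\|(-\Delta)^{s/2}\theta\|_{L^2}^2 .$$
Put $H=H^0$, $\|\cdot\|=\|\cdot\|_0$, and $H^\infty=\bigcap_sH^s$ with its Fréchet topology. The closed ball of radius $R$ about $0$ in $H^s$ is $\mathcal B^s_R$, and $\mathcal B_R=\mathcal B_R^0$. Set
$$\kappa=\min(\nu_1,\nu_2),\qquad \mathfrak B=\|\sigma\|_{HS}^2,\qquad \eta_1=\kappa/(8\mathfrak B),\qquad b=\min(\kappa/4,1/2).$$

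Let $P_t$ be the Markov semigroup and $\mu$ its unique invariant measure [FGRT]. Solutions are smooth at positive times. So, with $\mathbb X=C([0,\infty);H^\infty)$, we can define
$$L_t=\frac1t\int_0^t\delta_{U_r}\,dr\in\mathcal P(H^\infty),\qquad \mathcal R_t=\frac1t\int_0^t\delta_{U_{r+\cdot}}\,dr\in\mathcal P(\mathbb X).$$
Spaces of measures carry the weak topology unless stated otherwise. All LDPs have speed $t$, with the upper bound for all closed sets and the lower bound for all open sets.

An LDP is *uniform* over a family $\mathcal N\subset\mathcal P(H)$ if it holds under $\mathbb P_{\nu_t}$ for every choice of initial laws $\nu_t\in\mathcal N$. We call $\mathcal N$ *tempered* if $\sup_{\nu\in\mathcal N}\nu(\|\cdot\|^k)<\infty$ for every $k$.

### 1.2. Previous results

For (1.1), Wang, Huang and Zhang [WHZ] prove the LDP for $L_t$ in $\mathcal P(H)$. It is uniform over initial laws with a common Gaussian moment bound, and its rate function is given as a Legendre transform. They deduce an LDP for bounded continuous observables. They also prove a multiplicative ergodic theorem, without a rate, for potentials in $C_b^1(H)$. The corresponding results for degenerately forced Navier–Stokes equations are due to Nersesyan, Peng and Xu [NPX] and Liu and Lu [LL], building on [JNPS1].

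Level-3 LDPs for Navier–Stokes are known for bounded noise [JNPS2]. Zhao [Z] proves one for white noise acting on *all* modes, and conjectures it for degenerate noise on the torus.

With degenerate white noise, a spectral gap is known for the zero potential [HM2, FGRT]. Perturbation theory from there reaches only small potentials. For bounded random kicks, an exponential multiplicative ergodic theorem is proved in [MN].

To my knowledge, no full LDP for the time-averaged energy or dissipation was known for either equation with degenerate white noise.

### 1.3. New results

Extend a stationary $Q\in\mathcal P(\mathbb X)$ to negative times, and let $\mathcal G=\sigma(x_r:r\le0)$. Its Donsker–Varadhan entropy is
$$\mathbb H(Q)=\mathbb E_Q\,\mathrm{Ent}_{[0,1]}\big(Q(\,\cdot\mid\mathcal G)\,\big|\,\mathbb P_{x_0}\big),$$
where the relative entropy is taken between the laws of $x|_{[0,1]}$. Put $\mathbb H(Q)=\infty$ if $Q$ is not stationary, and
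$$I(\rho)=\inf\{\mathbb H(Q): x_0\text{ has law }\rho\text{ under }Q\}.$$

**Theorem 1 (level 3).** *Uniformly over every tempered family, $\mathcal R_t$ satisfies the LDP in $\mathcal P(\mathbb X)$ with the good convex rate function $\mathbb H$. Likewise, $L_t$ satisfies the LDP in $\mathcal P(H^\infty)$ with the good convex rate function $I$, whose only zero is $\mu$.*

*If $\sup_{\nu\in\mathcal N}\nu(e^{\gamma\|\cdot\|^2})<\infty$ for some $\gamma>0$, the uniform LDP for $L_t$ also holds in the $p$-Wasserstein topology over $H^1$, for each $1\le p<2$.*

By contraction this contains the LDP of [WHZ] and identifies its rate function.

Fix an integer $s\ge0$ and write $\langle U\rangle=1+\|U\|_s$. Call $F:H^s\to\mathbb R$ *tame* if, for some $C$ and $q$,
$$|F(U)-F(U')|\le C(\langle U\rangle+\langle U'\rangle)^q\|U-U'\|_s .$$

**Theorem 2 (unbounded observables).** *Let $F$ be tame and bounded below. Put $m=\mu(F)$, $S_t=\int_0^tF(U_r)\,dr$, and*
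$$
J(x)=\begin{cases}\inf\{I(\rho):\rho(F)\le x\},&x\le m,\\[2pt] \lim_{y\uparrow x}\,\inf\{I(\rho):\rho(F)\ge y\},&x>m.\end{cases}
$$
*Then $J$ is convex and lower semicontinuous, and the LDP on $\mathbb R$ with rate function $J$ holds for:*

- *(a) $S_t/t$ under $\mathbb P_\mu$;*
- *(b) $S_t/t$ under $\mathbb P_U$, for $\mu$-almost every $U$;*
- *(c) $t^{-1}\int_{\varepsilon t}^{(1+\varepsilon)t}F(U_r)\,dr$, for each $\varepsilon>0$, uniformly over every tempered family.*

*If $F\le C(1+\|\cdot\|_1^2)$, then $J$ is good and vanishes only at $m$.*

The last sentence applies to the squared $L^2$ norms of $u$, $\omega$, $\theta$, $\nabla\theta$ and $\nabla\omega$. Theorem 2 does not follow from Theorem 1 by contraction. For quadratic $F$, a single excursion of size $\sqrt t$ changes $S_t/t$ by order one and is invisible in the weak limit of $\mathcal R_t$. I do not claim (b) for every $U$.

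Fix $\eta\in(0,\eta_1)$ and put
$$w(U)=\exp\big(\eta\|U\|^2+\log^2\langle U\rangle\big).$$
The *slope* of a locally Lipschitz map $f$ between normed spaces is
$$|Df|(U)=\limsup_{U'\to U}\frac{\|f(U')-f(U)\|}{\|U'-U\|},$$
computed with the norms of those spaces. Let $\mathcal L$ be the Banach space of locally Lipschitz functions on $H^s$ with finite norm
$$\|f\|_{\mathcal L}=|f|_w+\sup|Df|/w,\qquad |f|_w=\sup|f|/w .$$
It contains all tame functions. A tame $V$ is *admissible* if $V\le\frac{\kappa\eta}4\|\cdot\|_1^2+C$ for some $C$. Put
$$P_t^Vf(U)=\mathbb E_U\Big[e^{\int_0^tV(U_r)dr}f(U_t)\Big].$$

**Theorem 3 (spectral gap).** *If $V$ is admissible, then $P_t^V$ is compact on $\mathcal L$ for each $t>0$. There are $\Lambda(V)\in\mathbb R$, a strictly positive $h\in\mathcal L$, a probability measure $\pi$ of full support with $\pi(h)=1$, and $C,\gamma>0$ such that*
$$\|e^{-t\Lambda(V)}P_t^Vf-\pi(f)h\|_{\mathcal L}\le Ce^{-\gamma t}\|f\|_{\mathcal L},\qquad t\ge1 .$$
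*If $F$ is tame and $V+\varepsilon|F|$ is admissible for some $\varepsilon>0$, then $\lambda\mapsto\Lambda(V+\lambda F)$ is real analytic near $0$.*

With $s=0$ this covers every potential treated in [WHZ].

**Theorem 4 (Harnack inequality).** *For each $a>0$ there is $C$ such that, for all $0\le f\in\mathcal L$, all $t\ge2$ and all $U\in H$ with $\|U\|^2\le e^{bt/2}$,*
$$P_tf(U)\le C\mu(f)+Ce^{-at}\|f\|_{\mathcal L},\qquad \mu(f)\le CP_tf(U)+Ce^{-at}\|f\|_{\mathcal L}.$$

**Navier–Stokes.** Consider the vorticity equation with additive noise on a finite symmetric set of modes. Assume that this set generates $\mathbb Z^2$ and contains two non-parallel vectors of different lengths. All four theorems hold for it with the same proofs: drop $\theta$ and $G$, and let $\kappa$ be the viscosity. In particular, this proves Zhao's conjecture in the vorticity formulation.

**Method.** We show that the known gradient estimate for $P_t$ makes $P_t^V$ compact. Together with positivity, the same estimate gives Theorem 4. Since $a$ is arbitrary, the error in Theorem 4 beats both the sensitivity to initial data and the smallness of rare events. Rare events can therefore be concatenated.

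Weighted Lipschitz norms were used for these equations in [HM2]. The concatenation method goes back to Ruelle and Lanford; see [DZ, Chapter 6] and [BD]. The identification of the entropy follows [DV]. A different, logarithmic, asymptotic Harnack inequality was proved by Xu [X] when all unstable modes are forced.

## 2. Preliminaries

### 2.1. Quoted results

We use three facts about (1.1).

**(K1)** For each continuous noise path and each $U\in H$ there is a unique solution in $C([0,\infty);H)\cap L^2_{loc}([0,\infty);H^1)$, with norms locally bounded in $U$. The solutions form a Markov family with a unique invariant measure. See [FGRT] and [WHZ, §2], and [HM1] for Navier–Stokes.

**(K2)** $P_t(U,O)>0$ for all $t>0$, $U\in H$ and nonempty open $O\subset H$. This follows from approximate controllability [GHM, Theorem 5.18]. For Navier–Stokes see [AS, GHM].

**(K3)** For all $\tau,R,\varepsilon>0$ there is $C$ such that every bounded Lipschitz $f$ on $H$ satisfies
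$$\mathrm{Lip}(P_\tau f|_{\mathcal B_R})\le C\|f\|_\infty+\varepsilon\,\mathrm{Lip}(f).$$

Here is how (K3) follows from the literature. For a unit vector $\xi$, [FGRT, §3] constructs a control $v$, depending on a parameter $\beta$, such that for $f\in C_b^1(H)$
$$\nabla_\xi P_2f(U)=\mathbb E[f(U_2)\delta(v)]+\mathbb E[\nabla f(U_2)\varrho_2],\qquad \mathbb E\,\delta(v)^2\le C_\beta e^{\|U\|^2}.$$
Here $\delta(v)$ is the Skorokhod integral and $\varrho_2$ is the residual. By [FGRT, Lemma 3.1], for any $\varepsilon'>0$ one can choose $\beta$ so that $\mathbb E\|\varrho_2\|^8\le\varepsilon'e^{\|U\|^2}$. These estimates are restated in [WHZ, §4.3], and their Navier–Stokes versions are in [HM1, §4].

This gives (K3) for $\tau=2$ and $f\in C_b^1(H)$. It extends to Lipschitz $f$ by pointwise approximation with mollified cylindrical functions. Finally, $(c\,\omega(ct),\theta(ct))$ solves (1.1) with parameters $(c\nu_1,c\nu_2,c^2g,\sqrt c\,\alpha_i)$. The quoted estimates hold for all parameters, so (K3) holds for every $\tau$.

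### 2.2. Moments

We have $\langle B(U,U'),U'\rangle_H=0$ and, by Young's inequality, $2|\langle GU,U\rangle_H|\le\langle AU,U\rangle_H$. Itô's formula gives
$$d\|U_t\|^2\le(\mathfrak B-\kappa\|U_t\|_1^2)\,dt+dM_t,\qquad d[M]_t\le4\mathfrak B\|U_t\|^2dt .$$
Let $k$ be a deterministic $C^1$ function with $0<k\le\eta_1$ and $k'\le\kappa k/4$. Then
$$\exp\Big(k(t)\|U_t\|^2+\int_0^tk(r)\big(\tfrac\kappa2\|U_r\|_1^2-\mathfrak B\big)dr\Big)$$
is a supermartingale. Take $k(r)=\zeta e^{-b(t-r)}$ and then $k=\zeta$, where $0<\zeta\le\eta_1$. We obtain
$$\mathbb E_U\exp\Big(\zeta\|U_t\|^2+\frac{\kappa\zeta}2e^{-bt}\!\int_0^t\|U_r\|_1^2dr\Big)\le C\exp(\zeta e^{-bt}\|U\|^2),\tag{2.1}$$
$$\mathbb E_U\exp\Big(\frac{\kappa\zeta}2\int_0^t\|U_r\|_1^2dr\Big)+\mathbb E_U\exp\Big(\frac\zeta2\sup_{r\le t}\|U_r\|^2\Big)\le3e^{\zeta\|U\|^2+\zeta\mathfrak Bt}.\tag{2.2}$$
The bound on the supremum uses the maximal inequality. Truncating and letting $t\to\infty$ in (2.1) gives $\mu(e^{\eta_1\|\cdot\|^2})<\infty$.

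Define
$$N_T=1+\sup_{t\le T}\|U_t\|+\sup_{t\le T}|W_t|+\int_0^T\|U_t\|_1^{4/3}dt .$$
By (2.2) and the inequalities of Young and Hölder, for all $q,\varepsilon>0$,
$$\mathbb E_Ue^{qN_T}\le\exp\big(C_{q,\varepsilon}(1+T)+\varepsilon\|U\|^2\big).\tag{2.3}$$

### 2.3. Smoothing and positivity

**Lemma 5.** *Fix $s$ and $\tau\in(0,1]$. There are $C,q$, independent of $T\ge1$ and of the noise path, such that:*

1. *The solution map $H\to C([\tau,T];H^s)$ is locally Lipschitz. Its value at $U$ has norm at most $CN_T^q$, and its slope there is at most $Ce^{qN_T}$.*
2. *The solution map $H^s\to C([0,T];H^s)$ is locally Lipschitz. Its value at $U$ has norm at most $C\langle U\rangle^qN_T^q$, and its slope there is at most $C\langle U\rangle^qe^{qN_T}$.*

*Proof.* Let $Z=U-U'$ be the difference of two solutions with the same noise. Ladyzhenskaya's inequality gives
$$\tfrac d{dt}\|Z\|^2+\kappa\|Z\|_1^2\le C\|U_t\|_1\|Z\|^{3/2}\|Z\|_1^{1/2}.$$
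Hence $\|Z_t\|\le e^{CN_T}\|Z_0\|$ for $t\le T$, which proves the case $s=0$.

For $r\ge0$, Sobolev multiplication gives $\|B(U,U')\|_{r-5/4}\le C\|U\|_r\|U'\|_r$. Also $\|e^{-tA}\|_{H^{r-5/4}\to H^{r+1/2}}\le Ct^{-7/8}$. After integration by parts, the stochastic convolution is bounded in each $H^r$ by $C\sup|W|$. For $0<t-t_0\le1$, Duhamel's formula therefore yields
$$
\begin{aligned}
\|U_t\|_{r+1/2}&\le\|e^{-(t-t_0)A}U_{t_0}\|_{r+1/2}+C\sup_{[t_0,t]}(1+\|U\|_r)^2+CN_T,\\
\|Z_t\|_{r+1/2}&\le\|e^{-(t-t_0)A}Z_{t_0}\|_{r+1/2}+C\sup_{[t_0,t]}(1+\|U\|_r+\|U'\|_r)\|Z\|_r .
\end{aligned}
$$
It also yields continuity in time. Part 1 follows by induction on $r\in\frac12\mathbb N$, simultaneously for all $\tau$, with $t_0=t-\tau/2$. Part 2 follows by the same induction with $t_0=0$ for $t\le1$, and from part 1 for $t\ge1$. ∎

We bound slopes of expectations as follows. Suppose a random, integrable, locally Lipschitz function has slope at most $Y(U)$, where $Y$ is jointly measurable. Suppose also that $\mathbb EY(U)\le\beta(U)$ with $\beta$ continuous. Then the expectation has slope at most $\beta$, by integration along segments and Fubini's theorem.

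**Lemma 6.** *If $O\subset H^s$ is nonempty and open, then $\inf_{U\in\mathcal B_R}P_t(U,O)>0$ for all $t,R>0$.*

*Proof.* By Lemma 5(1), $P_\tau(\cdot,O)$ is lower semicontinuous on $H$ for each $\tau>0$. Fix $\hat U\in O$. By Lemma 5(2), $P_\tau(\hat U,O)>0$ for small $\tau$. Thus $P_\tau(\cdot,O)>0$ on a nonempty open subset of $H$, and (K2) gives $P_t(U,O)>0$ for all $t$ and $U$.

By Lemma 5(1) and (2.3), a solution starting in $\mathcal B_R$ lies in a fixed compact subset of $H$ at time $t/2$ with probability at least $1/2$. On that set $P_{t/2}(\cdot,O)$ has a positive minimum. ∎

## 3. The compactness estimate

Fix an admissible $V$. Write $K_t=P_t^V$, $\Sigma_t=\int_0^tV(U_r)\,dr$, and
$$\Gamma_t=\exp\Big(\eta\|U_t\|^2+\frac{\kappa\eta}4\int_0^t\|U_r\|_1^2dr\Big).$$
For $t\le1$, (2.1) with $\zeta=\eta_1$ bounds $\Gamma_t$ in $L^{\eta_1/\eta}$ by $C\exp(\eta e^{-bt}\|U\|^2)$. Together with (2.3) and Hölder's inequality, this gives two facts for each $q$:

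- **(M1)** The variables $\Gamma_te^{qN_1}$ are uniformly integrable over $t\le1$ and $U\in\mathcal B_R$.
- **(M2)** For each $\tau\in(0,1]$ there is $\eta'\in(0,\eta)$ with $\mathbb E_U\Gamma_te^{qN_1}\le Ce^{\eta'\|U\|^2}$ for $\tau\le t\le1$.

By Lemma 5(1), $w(U_t)\le C_\tau e^{\eta\|U_t\|^2+N_1}$ for $\tau\le t\le1$. Hence
$$\max(1,e^{\Sigma_t})\,w(U_t)\le C_\tau\Gamma_te^{N_1}.\tag{3.1}$$
By Lemma 5(2), for $U\in\mathcal B^s_R$ this holds for all $t\le1$, with $C_R$ in place of $C_\tau$. Tameness gives
$$|\Sigma_t|+|D\Sigma_t|\le Ct\langle U\rangle^qe^{qN_1},\qquad t\le1.\tag{3.2}$$

The product and chain rules for slopes, with (M2), now give for $\tau\le t\le1$
$$|K_tf(U)|\le C|f|_w\,e^{\eta'\|U\|^2},\qquad |DK_tf|(U)\le C\|f\|_{\mathcal L}\langle U\rangle^qe^{\eta'\|U\|^2}.\tag{3.3}$$
In particular, $K_t$ is bounded on $\mathcal L$, uniformly for $t\in[\tau,1]$. The first bound needs only measurability of $f$.

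When $V=0$, only Lemma 5(1) is used. In that case (3.3) holds on all of $H$, with the slope $|D_0\,\cdot|$ computed in $H$ and without the factor $\langle U\rangle^q$. In particular, $\mu(w)=\mu(P_1w)<\infty$.

**Proposition 7.** *For each $t\in(0,1]$ and $\varepsilon>0$ there are $C$ and a compact $\mathcal K\subset H^s$ such that*
$$\|K_tf\|_{\mathcal L}\le\varepsilon\|f\|_{\mathcal L}+C\sup_{\mathcal K}|f|,\qquad f\in\mathcal L.\tag{3.4}$$

*Proof.* **Step 1.** We claim that, for suitable $C$ and $\mathcal K$,
$$|K_tf|_w\le\varepsilon|f|_w+C\sup_{\mathcal K}|f|.\tag{3.5}$$
Outside a large ball $\mathcal B_R$, use (3.3) and $\eta'<\eta$. Inside it, split the expectation according to whether $U_t\in\mathcal K:=\mathcal B^{s+1}_{R'}$. By Lemma 5(1), $\mathbb P_U(U_t\notin\mathcal K)\to0$ as $R'\to\infty$, uniformly on $\mathcal B_R$. Now (3.1) and (M1) give (3.5).

**Step 2.** We claim that, for all $\tau\in(0,1]$ and $R,\varepsilon>0$, there is $C$ with
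$$\sup_{\mathcal B^s_R}|DP_{2\tau}f|\le\varepsilon\|f\|_{\mathcal L}+C|f|_w.\tag{3.6}$$
Let $\chi:H\to[0,1]$ be 1-Lipschitz, equal to $1$ on $\mathcal B_{R'}$ and to $0$ outside $\mathcal B_{R'+1}$. Put $f_1=\chi P_\tau f$ and $f_2=(1-\chi)P_\tau f$. By (3.3) on $H$,
$$|D_0f_2|(U)\le C\|f\|_{\mathcal L}\,e^{\eta\|U\|^2}\mathbf 1_{\{\|U\|\ge R'\}},$$
with $C$ independent of $R'$. Hence, on $\mathcal B_R$,
$$|D_0P_\tau f_2|\le C\|f\|_{\mathcal L}\sup_{U\in\mathcal B_{R+1}}\mathbb E_U\big[\Gamma_\tau e^{qN_1};\,\|U_\tau\|\ge R'\big].$$
By (M1), we can fix $R'$ so that this is at most $\frac\varepsilon2\|f\|_{\mathcal L}$.

Next, $\|f_1\|_\infty\le C_{R'}|f|_w$ and $\mathrm{Lip}(f_1)\le C_{R'}\|f\|_{\mathcal L}$ on $H$. Apply (K3) to $f_1$ on $\mathcal B_{R+1}$, with small parameter $\varepsilon/(2C_{R'})$. Slopes in $H^s$ are at most slopes in $H$, so (3.6) follows.

**Step 3.** We claim that
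$$\sup_{\mathcal B^s_R}|D(K_r-P_r)f|\le C_R\,r\,\|f\|_{\mathcal L},\qquad 0<r\le1.\tag{3.7}$$
We have $|e^{\Sigma_r}-1|\le|\Sigma_r|\max(1,e^{\Sigma_r})$. By (3.1), (3.2) and Lemma 5(2), the slope of $(e^{\Sigma_r}-1)f(U_r)$ on $\mathcal B^s_{R+1}$ is at most $C_Rr\|f\|_{\mathcal L}\Gamma_re^{qN_1}$. Apply (M1).

**Step 4.** We have $\langle U\rangle^qe^{-\log^2\langle U\rangle}\to0$ as $\|U\|_s\to\infty$. So (3.3) gives $R$ such that $|DK_tf|\le\varepsilon\|f\|_{\mathcal L}\,w$ outside $\mathcal B_R^s$.

For $\tau\le t/4$ put $\tilde f=K_{t-2\tau}f$. Then $\|\tilde f\|_{\mathcal L}\le C_t\|f\|_{\mathcal L}$ uniformly in $\tau$, and
$$K_tf=(K_{2\tau}-P_{2\tau})\tilde f+P_{2\tau}\tilde f .$$
First fix $\tau$ small using (3.7), and then apply (3.6). This gives
$$\sup_{\mathcal B^s_R}|DK_tf|\le2\varepsilon\|f\|_{\mathcal L}+C|K_{t-2\tau}f|_w .$$
Apply (3.5), with a sufficiently small parameter, to the last term and to $|K_tf|_w$. Since $\varepsilon$ is arbitrary, (3.4) follows. ∎

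## 4. The Harnack inequality and the spectral gap

### Proof of Theorem 4

By (2.1), fix $R$ such that $\mu(\mathcal B_R)\ge1/2$ and
$$P_r(U,\mathcal B_R)\ge\tfrac12\quad\text{whenever } r\ge1\text{ and }\|U\|^2\le\max(R^2,e^{br}).\tag{4.1}$$
Choose $\varepsilon$ with $2\varepsilon\le\min(1/2,e^{-2a})$. Take $C$ and $\mathcal K$ from (3.4) with $V=0$ and $t=1$. Cover $\mathcal K$ by finitely many open balls $O_i$, so small that every $f\in\mathcal L$ oscillates by at most $\varepsilon\|f\|_{\mathcal L}/C$ on each.

For $f\ge0$ we have $\inf_{O_i}f\le P_1f(U)/P_1(U,O_i)$. Lemma 6 therefore gives
$$\|P_1f\|_{\mathcal L}\le2\varepsilon\|f\|_{\mathcal L}+C'\inf_{\mathcal B_R}P_1f .$$
Put $i_n=\inf_{\mathcal B_R}P_nf$. By (4.1), $i_k\le2i_n$ for $1\le k\le n$. By invariance, $i_n\le2\mu(f)$. Iterating the last display,
$$\|P_nf\|_{\mathcal L}\le(2\varepsilon)^n\|f\|_{\mathcal L}+C'\sum_{k=1}^n(2\varepsilon)^{n-k}i_k\le e^{-2an}\|f\|_{\mathcal L}+4C'i_n.\tag{4.2}$$

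Let $n=\lfloor t/2\rfloor$ and $\|U\|^2\le e^{bt/2}$. By (3.3) and (2.1), $P_{t-n}w(U)\le C$. Thus $P_tf(U)\le C\|P_nf\|_{\mathcal L}$. Together with (4.2) and $i_n\le2\mu(f)$, this proves the first inequality.

Also $\mu(f)=\mu(P_nf)\le\mu(w)\|P_nf\|_{\mathcal L}$, and $i_n\le2P_tf(U)$ by (4.1). So (4.2) proves the second inequality. ∎

### Proof of Theorem 3

**Compactness.** Consider a bounded sequence in $\mathcal L$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly on each of the compact sets in (3.4) for $\varepsilon=1/j$, $j\ge1$. By (3.4), its image under $K_t$ is Cauchy. So $K_t$ is compact for $t\le1$, and hence for all $t>0$.

**The leading eigenvalue.** Put $K=K_1$. By Lemma 6, every kernel $K(U,\cdot)$ has full support in $H^s$. Take a Lipschitz $f$ with $\mathbf 1_{\mathcal B_1^s}\le f\le\mathbf 1_{\mathcal B^s_2}$. By Lemma 6, (3.2) and (2.3), $Kf\ge cf$ for some $c>0$. So the spectral radius $r$ of $K$ is positive.

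The Krein–Rutman theorem gives a nonzero $h\ge0$ and a nonzero positive functional $\pi$ with $Kh=rh$ and $\pi K=r\pi$. Full support of the kernels implies $h>0$.

Since $e^{\eta'\|\cdot\|^2}\in\mathcal L$, (3.3) gives $|\pi(f)|=r^{-1}|\pi(Kf)|\le C|f|_w$. Suppose $f_n\in\mathcal L$ and $f_n\downarrow0$ pointwise. Then (3.5) and Dini's theorem give $|Kf_n|_w\to0$, so $\pi(f_n)\to0$. By the Daniell–Stone theorem, $\pi$ is a finite Borel measure. It has full support because $\pi K=r\pi$. Normalize so that $\pi(1)=\pi(h)=1$.

**The gap.** In the complexification of $\mathcal L$, suppose $Kf=zf$ with $|z|=r$ and $f\ne0$. Then $r|f|\le K|f|$. Both sides are continuous and have the same $\pi$-integral, so they are equal. Thus $|Kf|=K|f|$, and full support forces $f$ to have constant argument. In particular, $z=r$ and $\pi(f)\ne0$.

Applying this to $f-\pi(f)h$ shows that the eigenspace is $\mathbb Ch$. There is no Jordan block, because $Kf=rf+h$ would give $\pi(h)=0$. Since $K$ is compact,
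$$\|r^{-n}K^n-h\otimes\pi\|\le Ce^{-\gamma n}.$$

Each $K_t$ commutes with $K$, so $K_th=c(t)h$. The function $c$ is positive, multiplicative and bounded on $[1,2]$, and hence $c(t)=r^t$. The operators $K_t$, $1\le t\le2$, are uniformly bounded. This proves the estimate with $\Lambda(V)=\log r$.

**Analyticity.** Write $P_1^{V+zF}=\sum_nz^nT_n$, where
$$T_nf(U)=\frac1{n!}\,\mathbb E_U\Big[\Big(\int_0^1F(U_t)\,dt\Big)^ne^{\Sigma_1}f(U_1)\Big].$$
Use $|x|^n/n!\le\varepsilon^{-n}e^{\varepsilon|x|}$ in the proof of (3.3), with the admissible potential $V+\varepsilon|F|$. This gives $\|T_n\|\le C\varepsilon^{-n}$, so the family is analytic near $z=0$. Its simple dominant eigenvalue persists and is analytic [K, Chapter VII]. For real $z$ it equals $e^{\Lambda(V+zF)}$. ∎

For $V=0$ we have $\Lambda=0$, $h=1$ and $\pi=\mu$. In general, $t^{-1}\log\mathbb Ee^{\Sigma_t}\to\Lambda(V)$ under $\mathbb P_\mu$, and under $\mathbb P_U$ for each $U\in H^s$. Jensen's inequality gives
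$$\Lambda(V)\ge\mu(V).\tag{4.3}$$

## 5. Proof of Theorem 1

From now on $\eta=\eta_1/4$.

### 5.1. Decoupling

Let $\mathbb X_s=C([0,s];H^s)$. Let $\mathcal T$ be the vector space of functions on $\mathbb X$ that are bounded Lipschitz functions of $x|_{[0,s]}\in\mathbb X_s$ for some $s$. By the portmanteau theorem, the sets
$$\mathcal O(Q,\phi,\delta)=\{Q':|Q'(\phi)-Q(\phi)|<\delta\},\qquad\phi\in\mathcal T^d,\ d\ge1,\ \delta>0,$$
form a neighbourhood base at $Q$.

In the next two lemmas, either $\phi\in\mathcal T^d$, or $\phi(x)=F(x_0)$ with $F$ tame. Let $s$ be the corresponding index, and put
$$Y_{r,t}=\frac1t\int_r^{r+t}\phi(U_{r'+\cdot})\,dr',\qquad Y_t=Y_{0,t}.$$
For a Borel set $E\subset\mathbb R^d$, let $E^\delta$ be its open $\delta$-neighbourhood.

**Lemma 8.** *Given $\delta,\varepsilon,a>0$, there is $C$ such that, for all large $t$ and all $U$ with $\|U\|^2\le e^{b\varepsilon t/2}$,*
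$$
\begin{aligned}
\mathbb P_U(Y_{\varepsilon t,t}\in E)&\le C\,\mathbb P_\mu(Y_t\in E^\delta)+e^{-at},\\
\mathbb P_\mu(Y_t\in E)&\le C\,\mathbb P_U(Y_{\varepsilon t,t}\in E^\delta)+e^{-at}.
\end{aligned}
$$

*Proof.* Put $f(U)=\mathbb E_U(1-\mathrm{dist}(Y_t,E)/\delta)^+$. By Lemma 5(2), $Y_t$ has slope at most $C\langle U\rangle^qe^{qN_{t+s}}$. By (2.3), $\|f\|_{\mathcal L}\le e^{C_1t}$ for $t\ge1$. Apply Theorem 4 to $f$ at time $\varepsilon t$, with rate $(C_1+a+1)/\varepsilon$. ∎

For a tempered family, Markov's inequality gives, for all $c,a>0$ and all large $t$,
$$\sup_{\nu\in\mathcal N}\nu(\|U\|^2>e^{ct})\le e^{-at}.\tag{5.1}$$
So Lemma 8 also holds with $\mathbb P_\nu$ in place of $\mathbb P_U$, uniformly in $\nu\in\mathcal N$.

**Lemma 9.** *Suppose $\limsup t^{-1}\log\mathbb P_\mu(Y_t\in E)>-c$. For all $\delta,\varepsilon>0$ there are arbitrarily large $t$ such that, with $\ell=(1+\varepsilon)t+s$,*
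$$\inf_{U\in\mathcal B_t}\mathbb P_U\big(Y_{\varepsilon t,t}\in E^\delta,\ U_\ell\in\mathcal B_t\big)\ge3e^{-c\ell}.$$

*Proof.* For some $c'\in(0,c)$ we have $\mathbb P_\mu(Y_t\in E)\ge e^{-c't}$ along a sequence $t\to\infty$. Apply the second inequality of Lemma 8 with $a=c$. By (2.1), $\mathbb P_U(U_\ell\notin\mathcal B_t)\le Ce^{-\eta t^2/2}$ for $U\in\mathcal B_t$ and large $t$, which is negligible. ∎

The event in Lemma 9 depends only on the path up to time $\ell$.

### 5.2. The weak LDP

Define the lower semicontinuous function
$$\mathbb I(Q)=\sup_{\phi,\delta}\Big(-\limsup_{t\to\infty}\frac1t\log\mathbb P_\mu\big(\mathcal R_t\in\mathcal O(Q,\phi,\delta)\big)\Big).$$
For $\phi\in\mathcal T^d$ we have $|Y_t-Y_{\varepsilon t,t}|\le2\varepsilon\|\phi\|_\infty$. With $\varepsilon$ small, Lemma 8 gives, for every $a$ and all large $t$,
$$\sup_{\nu\in\mathcal N}\mathbb P_\nu(\mathcal R_t\in\mathcal O(Q,\phi,\delta))\le C\,\mathbb P_\mu(\mathcal R_t\in\mathcal O(Q,\phi,3\delta))+e^{-at}.$$
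By a finite covering, the uniform upper bound with rate $\mathbb I$ holds on compact sets.

For the lower bound, fix $Q_1,Q_2$ and $c_i>\mathbb I(Q_i)$, together with $\phi$ and $\delta$. Apply Lemma 9 to the $\delta$-ball about $Q_i(\phi)$, with $\varepsilon$ small. We obtain large $t_1\le t_2$ and lengths $\ell_1,\ell_2$ such that
$$\inf_{U\in\mathcal B_{t_i}}\mathbb P_U(\mathcal A_i)\ge e^{-c_i\ell_i}.$$
Here $\mathcal A_i$ depends only on the path up to time $\ell_i$. On $\mathcal A_i$ we have $U_{\ell_i}\in\mathcal B_{t_i}$ and, since $\phi$ is bounded, $|Y_{\ell_i}-Q_i(\phi)|<3\delta$. We may assume that $\nu(\mathcal B_{t_1})\ge1/2$ for all $\nu\in\mathcal N$.

Concatenate $\lfloor T/(2\ell_1)\rfloor$ copies of $\mathcal A_1$ and then $\lfloor T/(2\ell_2)\rfloor$ copies of $\mathcal A_2$. For large $T$, the Markov property gives
$$\inf_{\nu\in\mathcal N}\mathbb P_\nu\Big(\mathcal R_T\in\mathcal O\big(\tfrac{Q_1+Q_2}2,\phi,4\delta\big)\Big)\ge\tfrac12e^{-T(c_1+c_2)/2}.$$
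With $Q_1=Q_2$ this is the uniform lower bound. With $\mathcal N=\{\mu\}$ it shows that $\mathbb I$ is midpoint convex. Being lower semicontinuous, $\mathbb I$ is convex.

### 5.3. Exponential tightness

We claim that, for all $s\ge1$ and $\varepsilon,a>0$, there is a compact $\mathcal K\subset\mathbb X_s$ with
$$\sup_{\nu\in\mathcal N}\mathbb P_\nu\big(\mathcal R_t\{x:x|_{[0,s]}\notin\mathcal K\}>\varepsilon\big)\le e^{-at},\qquad t\ge1.\tag{5.2}$$
We may assume $\varepsilon<1$.

First, the laws of $U_{r+\cdot}|_{[0,s]}$ are tight in $\mathbb X_s$ when $U_0\in\mathcal B_R$ and $r$ ranges over a compact subset of $(0,\infty)$. Indeed, Lemma 5(1) bounds the path in $H^{s+2}$. The equation then bounds the Lipschitz constant of $U-\sigma W$ in $H^s$, and the Arzelà–Ascoli theorem applies.

Let $t$ be large and $t_0=\varepsilon t/4$. By (5.1), we may restrict to $\|U_0\|^2\le e^{bt_0}$. Then (2.1) and (2.2) give
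$$\mathbb E\exp\Big(\frac{\kappa\eta}2\int_{t_0}^t\|U_r\|_1^2dr\Big)\le Ce^{Ct}.$$
So we can fix $R$ such that, outside an event of probability $e^{-(a+1)t}$, the solution spends time at most $\varepsilon t/4$ outside $\mathcal B_R$ during $[t_0,t]$.

Let $\chi_r$ be the indicator of $\{U_r\in\mathcal B_R,\ U_{r+1+\cdot}|_{[0,s]}\notin\mathcal K\}$. Given $\lambda>0$, tightness lets us choose $\mathcal K$ so that $\mathbb E[e^{\lambda\chi_r}\mid\mathcal F_r]\le2$. The variable $\chi_r$ is $\mathcal F_{r+s+1}$-measurable. Jensen's inequality over $r$ modulo $s+1$, followed by successive conditioning, gives
$$\mathbb E\exp\Big(\frac\lambda{s+1}\int_0^t\chi_r\,dr\Big)\le2^{t+1}.$$
For large $\lambda$, it follows that $\int_0^t\chi_r\,dr\le\varepsilon t/4$ outside an event of probability $e^{-(a+1)t}$.

Off these exceptional events, the times $r\le t$ with $U_{r+\cdot}|_{[0,s]}\notin\mathcal K$ have measure at most $1+3\varepsilon t/4$. This proves (5.2) for all $t$ beyond some $t_1$. For $1\le t\le t_1$, discard the times $r\le\varepsilon/2$ and enlarge $\mathcal K$, using tightness and Markov's inequality.

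Now take $\mathcal K_s$ from (5.2) with parameters $2^{-s}$ and $a+s$. The set
$$\{Q:\ Q(x|_{[0,s]}\notin\mathcal K_s)\le2^{-s}\text{ for all }s\ge1\}$$
is compact by Prokhorov's theorem. For $t\ge1$, $\mathcal R_t$ lies outside it with probability at most $e^{-at}$. Hence the full uniform LDP holds and $\mathbb I$ is good [DZ, Lemma 1.2.18].

### 5.4. Identification of the rate function

By Varadhan's lemma, for $\phi\in C_b(\mathbb X)$,
$$p(\phi):=\lim_{t\to\infty}\frac1t\log\mathbb Ee^{t\mathcal R_t(\phi)}=\sup_Q\,\big(Q(\phi)-\mathbb I(Q)\big).$$
This holds under $\mathbb P_\mu$ and under every $\mathbb P_U$. Convex duality [DZ, Lemma 4.5.8] gives $\mathbb I(Q)=\sup_{\phi\in\mathcal T}(Q(\phi)-p(\phi))$.

**Proof that $\mathbb I\le\mathbb H$.** Suppose $\mathbb H(Q)<\infty$. By the chain rule for entropy and stationarity, the mean conditional entropy on $[0,n]$ is $n\mathbb H(Q)$. Let $\Psi$ depend on $x|_{[0,n]}$, be bounded above and be $Q$-integrable. The entropy inequality gives
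$$Q(\Psi)-n\mathbb H(Q)\le\mathbb E_Q\log\mathbb E_{x_0}e^\Psi.\tag{5.3}$$
Take $\Psi=\int_0^{n-s}\phi(x_{r+\cdot})\,dr$ with $\phi\in\mathcal T$, and divide by $n$. Dominated convergence gives $Q(\phi)-\mathbb H(Q)\le p(\phi)$.

**Proof that $\mathbb H\le\mathbb I$.** Suppose first that $Q$ is not stationary. Then $Q(\phi)\neq0$ for some $\phi(x)=\psi(x_{r+\cdot})-\psi(x)$ with $\psi\in C_b(\mathbb X)$. Since $t\mathcal R_t(\phi)$ is bounded, $p(\lambda\phi)=0$ for all $\lambda$. Thus $\mathbb I(Q)=\infty$.

Now let $Q$ be stationary. Let $Q'$ be the law that agrees with $Q$ up to time $0$ and then follows (1.1). Then $\mathbb H(Q)$ is the increasing limit, as $k\to\infty$, of the relative entropies of $Q$ with respect to $Q'$ on $[-k,1]$. Hence
$$\mathbb H(Q)=\sup_{k,\psi}\big(Q(\psi)-\log Q'(e^\psi)\big),$$
where $\psi$ ranges over bounded continuous functions of $x|_{[-k,1]}$.

Let $e^{\bar\psi}$ be the expectation of $e^\psi$ when $x|_{[-k,0]}$ is fixed and continued by (1.1). By Lemma 5(2), $\bar\psi$ is bounded and continuous. Put $\phi=\psi-\bar\psi$, shifted by $k$ so that it is a function on $\mathbb X$. Jensen's inequality gives $Q(\psi)-\log Q'(e^\psi)\le Q(\phi)$.

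By the Markov property, $\mathbb E_\mu\exp\sum_{j<n}\phi(U_{r+j+\cdot})=1$ for each $r$. Jensen's inequality over $r\in[0,1]$ then gives $p(\phi)\le0$. Therefore $Q(\phi)\le\mathbb I(Q)$, and $\mathbb H(Q)\le\mathbb I(Q)$.

### 5.5. Level 2

The LDP for $L_t$ follows by contraction. The equality $\mathbb H(Q)=0$ says that $Q$ is the law of a stationary solution, that is, $Q=\mathbb P_\mu$. Since $\mathbb H$ is good, $\mu$ is the only zero of $I$.

By contraction, the LDP and exponential tightness also hold in $\mathcal P(H^1)$. Under the Gaussian moment assumption, (2.2) gives
$$\mathbb P_\nu\big(L_t(\|\cdot\|_1^2)>M\big)\le Ce^{-(cM-C)t}.$$
The LDP lower bound then shows that $I=\infty$ on measures without a finite second moment in $H^1$. A weakly compact set with bounded second moments is compact in the $p$-Wasserstein metric for $p<2$. So exponential tightness holds in that metric, and the inverse contraction principle [DZ, Corollary 4.2.6] completes the proof. ∎

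## 6. Proof of Theorem 2

We may assume $F\ge0$. Then $\rho\mapsto\rho(F)$ is lower semicontinuous on $\mathcal P(H^\infty)$. Put
$$j(y)=\inf\{I(\rho):\rho(F)\ge y\}.$$
This function is convex, nondecreasing, and zero for $y\le m$. The function $x\mapsto\inf\{I(\rho):\rho(F)\le x\}$ is convex, nonincreasing, and zero for $x\ge m$. It is lower semicontinuous because $I$ is good. The function $J(x)$ is the maximum of this function and $j(x-)$, so it is convex and lower semicontinuous.

We prove upper bounds for half-lines, which imply the upper bound for closed sets. We also prove the local lower bound
$$\liminf_{T\to\infty}\frac1T\log\mathbb P_U(|S_T/T-x|<\delta)\ge-J(x),\qquad U\in H^s,\ \delta>0.\tag{6.1}$$
By Fatou's lemma, (6.1) implies the same bound under $\mathbb P_\mu$.

### 6.1. The mean

We have $|P_rF-m|\le Ce^{-\gamma r}w$ for all $r\ge0$. For $r\ge1$ this is Theorem 3 with $V=0$. For $r\le1$ it follows from Lemma 5(2) and (2.3).

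Since $4\eta=\eta_1$, Lemma 5, (2.1) and (2.3) show that $\sup_rP_r(w^2)$ is bounded on $\mathcal B^s_R$. Expanding the square and using the Markov property, we get
$$\mathbb E_U(S_r-mr)^2\le C_R\,r,\qquad U\in\mathcal B_R^s.\tag{6.2}$$
This proves (6.1) at $x=m$.

### 6.2. The lower tail

The set $\{\rho:\rho(F)\le x\}$ is closed. So for $x<m$, Theorem 1 gives the upper bound on $(-\infty,x]$, under $\mathbb P_\mu$ and under every $\mathbb P_U$.

By Theorem 3, $\varphi(\lambda)=\Lambda(\lambda F)$ is analytic on $(-\infty,0)$. It is also convex. Apply (5.3) to $\Psi=\lambda\int_0^nF(x_r)\,dr$ and use the reverse Fatou lemma. This gives
$$\varphi(\lambda)\ge\lambda x-J(x),\qquad\lambda<0,\ x\le m.\tag{6.3}$$

By analyticity and (4.3), $\lambda\mapsto\Lambda(\lambda(F\wedge M))$ has derivative $\mu(F\wedge M)$ at $0$. For $\lambda<0$,
$$\lambda m\le\varphi(\lambda)\le\Lambda(\lambda(F\wedge M)).$$
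Letting $\lambda\uparrow0$ and then $M\to\infty$, we find $\varphi'(0-)=m$.

Let $x<m$ with $J(x)<\infty$. By (6.3), $\varphi'(-\infty)\le x$. So every $y\in(x,m)$ equals $\varphi'(\lambda)$ for some $\lambda<0$. Under the law tilted by $e^{\lambda S_T}$, the exponential Chebyshev inequality shows that $S_T/T\to y$ in probability. Undoing the tilt gives a local lower bound at $y$ with exponent
$$\varphi(\lambda)-\lambda y\ge-J(y)\ge-J(x).$$
Taking $y$ close to $x$ proves (6.1).

### 6.3. The upper tail

For $x>m$ put $\bar J(x)=-\limsup t^{-1}\log\mathbb P_\mu(S_t\ge xt)$.

**Lemma 10.** *Suppose $\bar J(x)<c$ and $m<y<x$. Then $j(y)\le c$, and*
$$\liminf_{T\to\infty}\frac1T\log\mathbb P_U(|S_T/T-y|<\delta)\ge-c\qquad\text{for all }U\in H^s,\ \delta>0 .$$

*Proof.* Apply Lemma 9 with $E=[x,\infty)$, small parameters and a large $t$. Since $F\ge0$, the initial interval $[0,\varepsilon t]$ can only increase $S_\ell$. Hence
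$$\inf_{U\in\mathcal B_t}\mathbb P_U(S_\ell\ge y\ell,\ U_\ell\in\mathcal B_t)\ge3e^{-c\ell}.$$
Keep $t$ and $\ell$ fixed from now on. By Lemma 5(1), choose $R$ so that $\mathbb P_U(U_\ell\notin\mathcal B_R^s)\le e^{-c\ell}$ on $\mathcal B_t$. Put $\mathcal D=\mathcal B_t\cap\mathcal B^s_R$. By Lemma 5(2), choose $M$ so that
$$\inf_{U\in\mathcal D}\mathbb P_U(\mathcal A)\ge e^{-c\ell},\qquad\mathcal A=\Big\{S_\ell\ge y\ell,\ \sup_{r\le\ell}F(U_r)\le M,\ U_\ell\in\mathcal D\Big\}.$$

Call the $k$-th block of length $\ell$ *successful* if $\mathcal A$ occurs on it. Starting in $\mathcal D$, the first $k$ blocks are all successful with probability at least $e^{-ck\ell}$. On this event $L_{k\ell}(F\wedge M)\ge y$, which is a closed condition on $L_{k\ell}$. The upper bound of Theorem 1 gives
$$j(y)\le\inf\{I(\rho):\rho(F\wedge M)\ge y\}\le c .$$

For the second claim, first let $U\in\mathcal D$. Put $n=\lfloor T/\ell\rfloor$, and let $k_0$ be the first $k$ with
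$$S_{k\ell}-mk\ell\ge(y-m)n\ell .$$
Let $\mathcal E$ be the event that $k_0\le n$ and the first $k_0$ blocks are successful. It contains the event that the first $n$ blocks are successful, so $\mathbb P_U(\mathcal E)\ge e^{-cT}$.

On $\mathcal E$ the overshoot is at most $M\ell$, so
$$S_{k_0\ell}-mk_0\ell=(y-m)T+O(1),\qquad U_{k_0\ell}\in\mathcal D .$$
Apply the Markov property at $k_0\ell$, together with (6.2). For large $T$, conditionally on $\mathcal E$, the integral of $F-m$ over $[k_0\ell,T]$ has modulus at most $\delta T/2$ with probability at least $1/2$. This proves the claim, uniformly on $\mathcal D$.

For general $U\in H^s$, Lemma 6 gives $\mathbb P_U(U_1\in\mathcal D,\ S_1\le M')>0$ for some $M'$. The claim follows by the Markov property. ∎

The first assertion of Lemma 10 gives $J(x)\le\bar J(x)$. This is the upper bound on $[x,\infty)$ under $\mathbb P_\mu$.

Next let $m<x_1<x$. The set $\{\rho:\rho(F)>x_1\}$ is open, so the lower bound of Theorem 1 gives
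$$\bar J(x_1)\le J(x).\tag{6.4}$$
Apply the second assertion of Lemma 10 at $x_1$, with $c>J(x)$ and with $y<x_1$ close to $x$. This proves (6.1) for $x>m$, and completes the proof of (a).

### 6.4. The remaining assertions

For (b), only the upper bound for upper tails remains. Take rationals $x>m$ and $c<J(x)$. By (a), $\sum_ne^{cn}\mathbb P_\mu(S_n\ge xn)<\infty$. So for $\mu$-almost every $U$, and simultaneously for all such pairs,
$$\mathbb P_U(S_n\ge xn)=O(e^{-cn}).$$
Monotonicity of $S_t$ and left continuity of $J$ on $(m,\infty)$ extend the bound to all real $t$ and $x$.

For (c), apply Lemma 8 and (5.1) with $\phi(x)=F(x_0)$. Use half-lines for the upper bound and open intervals for the lower bound. Then let $a\to\infty$ and $\delta\to0$, using (a) and the lower semicontinuity of $J$.

Finally, suppose $F\le C(1+\|\cdot\|_1^2)$. By Theorem 3, $\Lambda(\lambda F)$ is analytic near $\lambda=0$. By (4.3), its derivative there is $m$. Chebyshev's inequality and (6.4) give
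$$J(x)\ge\lambda x-\Lambda(\lambda F)$$
for $x>m$ and small $\lambda>0$. So $J>0$ on $(m,\infty)$, and $J$ grows at least linearly there. Also $J=\infty$ on $(-\infty,0)$. On $(-\infty,m)$ we have $J>0$, because $I$ is good and vanishes only at $\mu$. ∎
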